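\documentclass[10pt, a4paper, twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\HH{\mathbb{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cU{\mathcal{U}}
\newcommand\cG{\mathcal{G}}
\newcommand\sT{\mathsf{T}}
\newcommand\ad{\operatorname{ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\vol{\operatorname{vol}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spectral multipliers and hyperbolic geometry]{\textbf{Spectral Multipliers on Asymptotically Hyperbolic and Gromov Hyperbolic Manifolds: Function Spaces, Weak Type Estimates, Sharp Order}}
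\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Mikhlin--H\"ormander multiplier theorem for the Laplacian on every Gromov hyperbolic manifold of bounded geometry. It holds on a scale of weighted $L^p$ spaces that passes through the unweighted $L^2$, and it includes a weak type $(1,1)$ estimate. No symmetry, curvature sign or condition on the geodesic flow is assumed. If the manifold has dimension $n+1$ and is quasi-isometric to hyperbolic space, the order of smoothness is the Euclidean one, $(n+1)|1/p-1/2|$, and no weight allows a lower order.

On an asymptotically hyperbolic manifold, with arbitrary trapping, we obtain the same sharp order with the explicit weight $x^{n/2}$. This addresses a question of Chen and Hassell. The main tool is a Calder\'on--Zygmund decomposition for spaces of exponential growth. It rests on the fact that only polynomially many independent waves can leave a Carleson box in a given time, although the box has exponentially large volume.
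\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a complete connected Riemannian manifold of dimension $n+1\geq2$, and let $\Delta$ be its positive Laplacian. When the volume of balls grows exponentially, the operator $F(\Delta)$ is typically unbounded on $L^p(X)$, $p\neq2$, unless $F$ is holomorphic. Chen and Hassell \cite{CH} met this obstruction on asymptotically hyperbolic manifolds. They avoided it by working on $L^p+L^2$, and asked for a function space, better adapted to the Laplacian, on which multipliers of finite smoothness are bounded. They also pointed to the underlying difficulty, which is the lack of a Calder\'on--Zygmund theory at exponential volume growth.

In this paper we develop such a theory. It applies to all asymptotically hyperbolic manifolds, where it gives the optimal order of smoothness. It turns out that the asymptotic structure is needed only to identify the function spaces explicitly. For their existence, hyperbolicity in the coarse sense of Gromov is enough.

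\subsection{Spectral multipliers and function spaces}
For $s>0$ and $F:[0,\infty)\to\mathbb C$ we use the Mikhlin--H\"ormander norm
\begin{equation}
\|F\|_s=\|F\|_{C^s([0,4])}+\sup_{t\geq1}\|F(t\,\cdot)\|_{C^s([1,4])},
\end{equation}
where $C^s$ is the H\"older space. On a doubling space with Gaussian heat kernel bounds, $F(\Delta)$ is of weak type $(1,1)$ if this norm is finite for some $s$ greater than half the doubling dimension \cite{Al,DOS}. For asymptotically conic manifolds, see \cite{GHS}.

A \emph{weight} is a measurable function $w$ with $0<w<\infty$ almost everywhere. We put $d\mu=w^2\,dg$ and define $\cL^p=\cL^p(w)$ by
\begin{equation}
\|f\|_{\cL^p}=\|f/w\|_{L^p(\mu)},\qquad 1\leq p\leq\infty .
\end{equation}
Thus $\cL^p=L^p(w^{2-p}dg)$ for $p<\infty$. These spaces form an interpolation scale, $\cL^2=L^2(X)$, and $\cL^{p'}$ is dual to $\cL^p$ for $p<\infty$ under the Riemannian pairing.

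\subsection{Results on manifolds of exponential growth}
The necessity of holomorphy on unweighted $L^p$ goes back to Clerc and Stein \cite{CS}. For holomorphic multipliers there is a general theory on manifolds of bounded geometry \cite{CGT,Ta,MMV}.

For multipliers of finite smoothness, Chen and Hassell \cite{CH} consider $F(\alpha P)$, where $P=(\Delta-n^2/4)_+^{1/2}$, $0<\alpha\leq1$, and $F\in H^s$ is compactly supported with $s>(n+1)/2$. They prove uniform boundedness on $L^p+L^2$, $1\leq p<2$. Their manifold is asymptotically hyperbolic, simply connected and nonpositively curved, with no resonance at the bottom of the spectrum.

Bouclet \cite{B1} treats a class of manifolds with ends, which includes the asymptotically hyperbolic ones. He shows that $F(h^2\Delta)$ is uniformly bounded on weighted $L^p$ spaces, $1<p<\infty$, if $F$ is a smooth symbol of negative order. The bound involves an unspecified finite number of seminorms of $F$. Littlewood--Paley inequalities are derived in \cite{B2}. The weight in Theorem~\ref{thm:cc} below is Bouclet's.

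\subsection{Hyperbolic space}
In the half space model of $\HH^{n+1}$, conjugation by $w=x^{n/2}$ turns $\Delta-n^2/4$ into the distinguished Laplacian of the $ax+b$ group. This operator has a differentiable $L^p$ functional calculus \cite{He,CGHM}, and Hebisch and Steger \cite{HS} proved a Mikhlin--H\"ormander theorem for it. Their conditions are of $L^2$-Sobolev type, of order greater than $3/2$ at zero and $\max(3,n+1)/2$ at infinity. For wave equation estimates and other solvable groups, see \cite{MT,WY,Va,MOV}. All of this work uses the group structure.

Martini, Santagati, Tabacco and Vallarino \cite{MSTV} removed homogeneity in the discrete case of flow Laplacians on trees, by transference from homogeneous trees. They ask whether the continuous theory also survives under less rigid assumptions on the manifold. We know of no earlier multiplier theorem of finite order for a class of manifolds of exponential growth that is defined by coarse geometry.

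\subsection{The geometric setting}
We say that $X$ has \emph{bounded geometry} if its Ricci curvature is bounded below and $\inf_z\vol B(z,1)>0$. We call $X$ \emph{conformally compact} if it is the interior of a compact manifold with boundary $\overline X$, and $x^2g$ extends to a smooth metric on $\overline X$, where $x$ is a boundary defining function. Asymptotically hyperbolic manifolds \cite{MM} are those for which, in addition, $g=(dx^2+g_0(x,y,dy))/x^2$ near $\partial X$ for a suitable $x$.

Let $\HH^{N+1}=\{(x,y):x>0,\ y\in\RR^N\}$, and let $|\cdot|$ be the Euclidean norm. For $Q\geq1$ we consider the following condition.

\medskip
\noindent$(\mathrm H_Q)$ \emph{For some $N$ there is a map $\Phi=(x,y):X\to\HH^{N+1}$, Lipschitz for the hyperbolic metric, such that for all $y_0\in\RR^N$, $r>0$ and $0<\delta\leq1$,}
\begin{equation}\label{HQ}
\vol\{z\in X:\ |\Phi(z)-(0,y_0)|\leq r,\ x(z)\geq\delta r\}\leq C\delta^{-Q}.
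\end{equation}

One should think of $Q$ as the dimension of the boundary at infinity. Every Gromov hyperbolic manifold of bounded geometry satisfies $(\mathrm H_Q)$ for some $Q$; see Lemma~\ref{lem:examples}.

\subsection{Main results}

\subsubsection{Asymptotically hyperbolic manifolds}

\begin{theorem}\label{thm:cc}
Let $X$ be a conformally compact manifold of dimension $n+1$, for example any asymptotically hyperbolic manifold. Put $w=x^{n/2}$ and $\nu=n+1$.
\begin{itemize}
\item[(a)] If $s>\nu/2$, then for $f\in\cL^1\cap L^2$ and $\beta>0$,
$$
\mu\{|F(\Delta)f|>\beta w\}\leq C\|F\|_s\,\beta^{-1}\|f\|_{\cL^1}.
$$
\item[(b)] If $1<p<\infty$ and $s>\nu|1/p-1/2|$, then
$\|F(\Delta)\|_{\cL^p\to\cL^p}\leq C\|F\|_s$.
\item[(c)] If $s>\nu/2+1$ and $F$ is supported in $[0,1]$, then for $1\leq p\leq\infty$,
$$
\sup_{0<h\leq1}\|F(h^2\Delta)\|_{\cL^p\to\cL^p}\leq C\|F\|_s.
$$
\end{itemize}
\end{theorem}

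Trapped geodesics, conjugate points, eigenvalues and a resonance at the bottom of the continuous spectrum are all allowed. On an asymptotically hyperbolic manifold the spectrum below $n^2/4$ is finite \cite{MM}. Hence (a) and (b) apply, uniformly in $0<\alpha\leq1$, to $G(\alpha^2P^2)$ for compactly supported $G\in C^s([0,\infty))$.

\subsubsection{Gromov hyperbolic manifolds}

\begin{theorem}\label{thm:general}
Let $X$ have bounded geometry and dimension $n+1$, and satisfy $(\mathrm H_Q)$. For every $\nu>\max(n,Q)+1$ there is a weight $w\in L^2(X)$ for which conclusions {\rm(a), (b), (c)} of Theorem~\ref{thm:cc} hold.
\end{theorem}

The weight depends on $\Delta$ and $\nu$, but not on $F$ or $p$.

\begin{corollary}\label{cor:gromov}
Let $X$ be a Gromov hyperbolic manifold of bounded geometry. Then {\rm(a), (b), (c)} hold for some $\nu<\infty$ and some weight. If $X$ has dimension $n+1$ and is quasi-isometric to $\HH^{n+1}$, then every $\nu>n+1$ is allowed. For $F$ and $s$ as in {\rm(c)}, the absolute value of the Schwartz kernel of $F(h^2\Delta)$ defines an operator on $L^2(X)$ of norm at most $C\|F\|_s$.
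\end{corollary}

The corollary covers all Cartan--Hadamard manifolds of pinched negative curvature. Its second sentence covers the universal cover of a closed hyperbolic manifold with an arbitrary metric. The last sentence does not involve the weight. It is an analogue, without a group, of the rapid decay inequality for hyperbolic groups \cite{Ha,Jo,dH}, and it fails on general manifolds of bounded geometry (Remark~\ref{rem:boidol}).

\subsubsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $X$ have bounded geometry and dimension $n+1$. Let $1<p<\infty$, let $w$ be any weight, and suppose that $\|F(\Delta)\|_{\cL^p\to\cL^p}\leq C\|F\|_s$ for all $F$.
\begin{itemize}
\item[(i)] Then $s\geq(n+1)|1/p-1/2|$.
\item[(ii)] If $X$ is asymptotically hyperbolic, $p\neq2$ and $w=x^a$, then $a=n/2$.
\end{itemize}
\end{proposition}

So the order in (b), and by interpolation that in (a), cannot be lowered in Theorem~\ref{thm:cc}, or in Theorem~\ref{thm:general} when $Q\leq n$.

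\begin{remark}
Our hypotheses on $F$ are of H\"older type, while those of \cite{CH,HS} are of $L^2$-Sobolev type. Unlike \cite{HS}, we do not allow $F$ to be singular at the bottom of the spectrum. We do not claim that the order in (c) is optimal, nor that in Theorem~\ref{thm:general} when $Q>n$.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:model} explains the role of the weight on $\HH^3$. In Section~\ref{sec:calc} we break $F(\Delta)$ into pieces with finite propagation, and Section~\ref{sec:near} treats the pieces supported near the diagonal.

The other pieces are handled in Section~\ref{sec:far}, by a Calder\'on--Zygmund decomposition over Carleson boxes. Their kernels satisfy no usable smoothness condition. So instead of subtracting from $f$ its mean over a box, we subtract its projection onto the waves that can leave the box. As in Fefferman's work on strongly singular integrals \cite{Fe}, what leaves the box is then estimated in $L^2$. As in \cite{NTV}, the stopping rule uses enlarged boxes, so that no doubling is needed.

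The outcome is a two-weight inequality. In Section~\ref{sec:cc} we show that its two weights are comparable when $w=x^{n/2}$. In Section~\ref{sec:gromov} we count the escaping waves under $(\mathrm H_Q)$ and construct a weight. Sharpness is proved in Section~\ref{sec:sharp}.

\section{The model space $\HH^3$}\label{sec:model}

This section is only motivation. On $\HH^3$, for even $G$, the kernel $K$ of $G(P)$ is a constant times $\hat G'(r)/\sinh r$, where $r$ is the distance. Spheres have area $4\pi\sinh^2r$, so the $L^1$ norm of $K$ is a multiple of $\int_0^\infty|\hat G'(r)|\sinh r\,dr$. This is finite only if $G$ is holomorphic in a strip.

Now take $w=x$ in the half space model. Then $\Delta w=w$, so the mean of $w$ over the sphere of radius $r$ about $z'$ is $w(z')\,r/\sinh r$. Hence
$$
\int|K(z,z')|\,w(z)\,dg(z)=C\,w(z')\int_0^\infty r\,|\hat G'(r)|\,dr .
$$
The weight has removed the exponential factor and left a factor $r$. This factor counts the scales at which the geodesic from $z'$ to $z$ can turn back towards the boundary, and it is the source of the threshold $3/2$ in \cite{HS}. It reappears below as the number $L$ of generations of boxes. We pay its full cost in (c), and only half of it in (a).

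\section{Geometry and functional calculus}\label{sec:calc}

From now on $X$ has bounded geometry and $m=n+1$. By the Bishop--Gromov inequality, $\vol B(z,r)\simeq r^m$ for $r$ in a bounded range, and $\vol B(z,r)\leq Ce^{Cr}$ for all $r$. Integrals and unlabelled norms refer to $dg$ and $L^2(X)$.

\subsection{The condition $(\mathrm H_Q)$}

\begin{lemma}\label{lem:examples}
A conformally compact manifold satisfies $(\mathrm H_n)$. If $X$ embeds quasi-isometrically in $\HH^{N+1}$, $N\geq1$, then it satisfies $(\mathrm H_N)$. If $X$ is Gromov hyperbolic, then it satisfies $(\mathrm H_Q)$ for some $Q$.
\end{lemma}

\begin{proof}
In the first case, multiply $x$ by a constant so that $\{x\leq2\}$ is a collar $[0,2]\times\partial X$. Take any smooth embedding $\iota:\partial X\to\RR^N$, and a smooth map $y:\overline X\to\RR^N$ that equals $\iota$ of the boundary component on the collar. Then $\Phi=(x,y)$ is Lipschitz, since $dx^2+|dy|^2\leq Cx^2g$. The part of the set in \eqref{HQ} that lies in the collar has volume at most $Cr^n\int_{\delta r}^\infty x^{-n-1}dx\leq C\delta^{-n}$. The rest lies in a fixed compact set.

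Let $\Phi_0$ be a quasi-isometric embedding. Take a maximal $1$-separated set $\{z_i\}$ and a uniformly Lipschitz partition of unity $\psi_i$ subordinate to the balls $B(z_i,2)$. Put $\Phi=\sum\psi_i\Phi_0(z_i)$, using the linear structure of the half space. Hyperbolic balls are Euclidean balls, and $x$ varies by a bounded factor on a ball of fixed radius. So $\Phi$ is Lipschitz and lies at bounded distance from $\Phi_0$. Preimages of unit balls therefore have bounded diameter, hence bounded volume. The region of $\HH^{N+1}$ in \eqref{HQ} is covered by $C\delta^{-N}$ unit balls, which proves the second claim.

Bonk and Schramm \cite[Theorem 1.1]{BS} show that a Gromov hyperbolic geodesic space embeds quasi-isometrically in some $\HH^{N+1}$ if, for some $R>r>0$, all balls of radius $R$ are covered by a bounded number of balls of radius $r$. Bounded geometry implies this.
\end{proof}

\subsection{Smoothing operators}
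Take an even function $\varphi$ with $\varphi(0)=1$ and $0\leq\hat\varphi\in C_c^\infty(-1,1)$. Then $\varphi''(0)<0$, and $|\varphi|<1$ away from $0$. Put $\gamma(t)=\frac12\varphi(\sqrt t)^2$. After dilating $\varphi$ we may assume that
$$
\gamma'<0\ \text{ on }[0,5],\qquad \gamma(t)<\gamma(5)\ \text{ for }t>5 .
$$
The letters $\lambda$ and $D$ always denote elements of $\{1,2,4,\dots\}$. Define
$$
S=S_\lambda=\varphi(\sqrt\Delta/\lambda),\qquad M=M_\lambda=\tfrac12S^2=\gamma(\Delta/\lambda^2).
$$
By finite propagation speed \cite{CGT}, the real symmetric kernel $S(z,z')$ vanishes for $d(z,z')>1/\lambda$. Moreover,
\begin{equation}\label{Sbounds}
|S(z,z')|\leq C\lambda^m,\qquad
\|S(\cdot,z)-S(\cdot,z')\|\leq C\lambda^{m/2+1}d(z,z').
\end{equation}
Indeed, for $t\leq1$ we have $\|e^{-t\Delta}\|_{2\to\infty}\leq Ct^{-m/4}$ \cite{LY} and $\|\nabla e^{-t\Delta}\|_{\infty\to\infty}\leq Ct^{-1/2}$ \cite{BGL}. Integrating in $t$, the operator $R=(1+\Delta/\lambda^2)^{-m}$ satisfies $\|R\|_{2\to\infty}\leq C\lambda^{m/2}$ and $\|\nabla R\|_{2\to\infty}\leq C\lambda^{m/2+1}$. Since $R^{-1}SR^{-1}$ is uniformly bounded on $L^2$, \eqref{Sbounds} follows. In particular,
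\begin{equation}\label{S12}
\|Sf\|\leq C\lambda^{m/2}\|f\|_{L^1}.
\end{equation}

\subsection{Decomposition of the multiplier}
Suppose $\|F\|_s\leq1$. A dyadic partition of unity gives $F(t)=\sum_\lambda F_\lambda(t/\lambda^2)$ with $\|F_\lambda\|_{C^s}\leq C$. Here $F_1$ is supported in $[0,4]$, and the other $F_\lambda$ in $[1/4,4]$. By the properties of $\gamma$, we can write
$$
F_1=2\gamma\,G_1(\gamma),\qquad F_\lambda=2\gamma(1-2\gamma)\,G_\lambda(\gamma)\quad(\lambda\geq2),
$$
with $G_\lambda$ bounded in $C^s([-1,1])$. By Jackson's theorem, $G_\lambda$ is a sum over $D$ of polynomials of degree less than $D$ that are $O(D^{-s})$ on $[-1,1]$. Absorbing the factor $1-2\gamma$ into these polynomials, we obtain
\begin{equation}\label{decomp}
F(\Delta)=\sum_D\sum_\lambda q_{\lambda,D}(M_\lambda)S_\lambda^2,\qquad
\deg q_{\lambda,D}\leq D,\quad \sup_{[-1,1]}|q_{\lambda,D}|\leq CD^{-s}.
\end{equation}
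The function $\sum_\lambda(2\gamma(1-2\gamma))(t/\lambda^2)$ is bounded. Therefore, for fixed $D$,
\begin{equation}\label{subsum}
\text{the sum over any set of $\lambda$ in \eqref{decomp} has $L^2$ operator norm at most }CD^{-s}.
\end{equation}
All these sums converge strongly on $L^2$. We write $\mathcal P_D$ for the set of polynomials of degree at most $D$ that are bounded by $1$ on $[-1,1]$. For $q\in\mathcal P_D$, the kernel of $q(M)S^2$ is supported in $\{d\leq4D/\lambda\}$.

\subsection{Discrete waves}
Let $\sT_k$ be the Chebyshev polynomials. Every $q\in\mathcal P_D$ is $\sum_{k\leq D}c_k\sT_k$ with $|c_k|\leq2$. The functions $u_k=\sT_k(M)u_0$ solve the discrete wave equation $u_{k+1}=2Mu_k-u_{k-1}$. That is,
\begin{equation}\label{U}
(u_{k+1},u_k)=\cU^k(Mu_0,u_0),\qquad \cU(u,u')=(2Mu-u',u).
\end{equation}
The invertible operator $\cU$ preserves the form $\|u\|^2+\|u'\|^2-2\Re\langle Mu,u'\rangle$, as one sees by expanding. Since $\|M\|\leq1/2$, this form lies between $1/2$ and $3/2$ times $\|u\|^2+\|u'\|^2$. Let $\mathcal H$ be $L^2\oplus L^2$ with this form as its squared norm. Then $\cU$ is unitary on $\mathcal H$.

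\section{The near diagonal part}\label{sec:near}

For an operator $A$, let $[A]$ be the best constant in the inequality
$$
\mu\{|Af|>\beta w\}\leq[A]\,\beta^{-1}\|f\|_{\cL^1},\qquad f\in\cL^1\cap L^2,\ \beta>0 .
$$
Our weights will satisfy the local Muckenhoupt condition
\begin{equation}\label{A1}
\mu(B)\leq C\vol(B)\,\operatorname*{ess\,inf}_Bw^2\quad\text{for all balls $B$ of radius at most }10 .
\end{equation}
This implies that $\mu$ is doubling at these scales.

\begin{lemma}\label{lem:near}
Assume \eqref{A1}. Fix $D$, and for $\lambda>D$ let $A_\lambda=q_\lambda(M_\lambda)S_\lambda^2$ with $q_\lambda\in\mathcal P_D$. Then $\|A_\lambda\|_{\cL^1\to\cL^1}\leq CD^{m/2}$. If $A=\sum_{\lambda>D}A_\lambda$ converges strongly and $\|A\|\leq1$, then $[A]\leq CD^{m/2}\log(2D)$.
\end{lemma}

\begin{proof}
The function $A_\lambda(\cdot,z')$ has norm at most $C\lambda^{m/2}$. It is supported in a ball about $z'$ of radius $4D/\lambda\leq2$, whose $\mu$-measure is at most $C(D/\lambda)^mw(z')^2$ for almost every $z'$. The first claim follows by Cauchy--Schwarz.

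Let $b$ be supported in a ball $B$ of radius $r\leq1$, with $\int b=0$. By \eqref{Sbounds} and \eqref{S12}, $\|A_\lambda b\|\leq C\lambda^{m/2}\min(1,\lambda r)\|b\|_{L^1}$. If $4D/\lambda\leq r$, then $A_\lambda b$ vanishes outside $2B$. Otherwise it is supported in a concentric ball of radius $8D/\lambda$. By Cauchy--Schwarz and \eqref{A1},
\begin{equation}\label{horm}
\int_{X\setminus2B}|Ab|\,w\leq CD^{m/2}\sum_{\lambda<4D/r}\min(1,\lambda r)\,\|b\|_{\cL^1}
\leq CD^{m/2}\log(2D)\|b\|_{\cL^1}.
\end{equation}

We use Christ's dyadic cubes at scales at most one \cite{Ch,CMM}. These form a sequence of nested partitions of $X$, up to null sets, with geometrically decreasing radii. Each cube $\omega$ lies in a ball $B_\omega$ of radius at most $1$ and contains a ball of comparable radius.

Select the maximal cubes with $\int_\omega|f|w>\beta\mu(\omega)$. Outside them, $|f|\leq\beta w$ almost everywhere. Discard the sets $2B_\omega$, together with the $2$-neighbourhoods of the selected cubes of the first generation. The discarded set has $\mu$-measure at most $C\|f\|_{\cL^1}/\beta$. The selected cubes of the first generation contribute nothing to $Af$ outside it, so we may delete them from $f$.

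For the other selected cubes, $\int_\omega|f|w\leq C\beta\mu(\omega)$. Let $f_\omega$ be the mean of $f$ over $\omega$ with respect to $dg$. By \eqref{A1},
$$
|f_\omega|\leq C\beta w\ \text{ on }\omega,\qquad \int_\omega|f_\omega|\,w\leq C\int_\omega|f|\,w .
$$
Let $f'$ equal $f_\omega$ on these cubes and $f$ elsewhere. Then $\|f'\|^2\leq C\beta\|f\|_{\cL^1}$, so
$$
\mu\{|Af'|>\beta w/2\}\leq4\beta^{-2}\|Af'\|^2\leq C\beta^{-1}\|f\|_{\cL^1}.
$$
Applying \eqref{horm} to each $(f-f_\omega)1_\omega$ completes the proof.
\end{proof}

We call $w$ \emph{$\nu$-admissible} if it satisfies \eqref{A1} and, for all $\lambda\leq D$ and $q\in\mathcal P_D$,
\begin{equation}\label{adm}
[q(M)S^2]\leq CD^{\nu/2},\qquad \|q(M)S^2\|_{\cL^1\to\cL^1}\leq CD^{\nu/2+1}.
\end{equation}

\begin{proposition}\label{prop:reduce}
If $\nu\geq m$ and $w$ is $\nu$-admissible, then {\rm(a), (b), (c)} hold. For $F$ as in {\rm(c)}, the absolute value of the kernel of $F(h^2\Delta)$ is bounded on $L^2$, with norm at most $C\|F\|_s$.
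\end{proposition}

\begin{proof}
Let $\|F\|_s\leq1$, and let $F^D$ be the inner sum in \eqref{decomp}. It has $1+\log_2D$ terms with $\lambda\leq D$. By \eqref{subsum}, Lemma~\ref{lem:near} and \eqref{adm},
$$
\|F^D\|\leq CD^{-s},\qquad [F^D]\leq CD^{\nu/2-s}\log^2(2D).
$$
For (a), choose $0<\epsilon<s-\nu/2$. The set $\{|F(\Delta)f|>\beta w\}$ lies in the union of the sets $\{|F^Df|>c_\epsilon D^{-\epsilon}\beta w\}$, and we sum their measures.

For (b) with $1<p\leq2$, apply the Marcinkiewicz theorem to $w^{-1}F^Dw$ on $(X,\mu)$. This bounds the norm of $F^D$ on $\cL^p$ by $CD^{\nu(1/p-1/2)-s}\log^2(2D)$, which is summable. Duality gives $p>2$.

For (c), choose $\lambda$ with $1\leq h\lambda<2$, and treat $F(h^2\lambda^2\,\cdot)$ as we treated $F_1$. This gives $F(h^2\Delta)=\sum_Dq_D(M_\lambda)S_\lambda^2$, with $q_D\in CD^{-s}\mathcal P_D$. By Lemma~\ref{lem:near} and \eqref{adm}, the series converges in operator norm on $\cL^1$. So the symmetric kernel $K$ of $F(h^2\Delta)$ satisfies $\int|K(z,z')|w(z)\,dg(z)\leq Cw(z')$ almost everywhere. By Schur's test, $|K|$ is bounded on every $\cL^p$.
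\end{proof}

\section{Away from the diagonal: a two-weight inequality}\label{sec:far}

Assume $(\mathrm H_Q)$, and let $c\geq1$ be a Lipschitz constant for $\Phi$. If $d(z,z')\leq r$, then
\begin{equation}\label{lip}
e^{-cr}\leq x(z')/x(z)\leq e^{cr},\qquad|\Phi(z')-\Phi(z)|\leq e^{cr}x(z).
\end{equation}
Fix $\lambda\leq D$ and $q\in\mathcal P_D$, and put
$$
A=q(M)S,\qquad T=D/\lambda,\qquad L=\lceil5cT\rceil .
$$
The kernels of $A$ and of $\sT_k(M)S$, $k\leq D$, are supported in $\{d\leq3T\}$, and $2^L\geq e^{3cT}$. Constants are independent of $\lambda$, $D$ and $q$.

\subsection{Boxes}
For $a\in\ZZ$, define the slabs
$$
\Sigma_a=\{2^{aL}<x\leq2^{(a+1)L}\}\subset X,\qquad \Sigma_a^*=\Sigma_{a-1}\cup\Sigma_a\cup\Sigma_{a+1}.
$$
The $3T$-neighbourhood of $\Sigma_a$ lies in $\Sigma_a^*$. A \emph{box} $I$ consists of an integer $a$ and a half-open dyadic cube in $\RR^N$, also written $I$, with centre $y_I$ and side $\ell$, where $2^{aL}<\ell\leq2^{(a+2)L}$. If $\ell=2^{(a+2)L}$ we call $I$ a \emph{top} box. Every other box has a parent $\hat I$ with the same $a$. Set
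$$
R_I=\{z\in\Sigma_a:\ y(z)\in I,\ x(z)\leq\ell\},\qquad Z_I=\{z\in R_I:\ x(z)>\ell/2\}.
$$
The \emph{cells} $Z_I$ partition $X$, and $R_I$ is the disjoint union of the cells of $I$ and its descendants. By \eqref{HQ}, $\vol Z_I\leq C$ and $\vol R_I<\infty$. By \eqref{lip}, the $1$-neighbourhoods of the cells have bounded overlap.

Let $\rho_I=|\Phi-(0,y_I)|/\ell$. On $\HH^{N+1}$, the gradient of $\log|\cdot-(0,y_I)|$ has hyperbolic length $x/|\cdot-(0,y_I)|\leq1$. So $\log\rho_I$ is $c$-Lipschitz on $X$. Put $\rho_*=(N+2)e^{3c}$. Since $\rho_I\leq N+1$ on $R_I$, we have $\rho_I<\rho_*$ on the $3$-neighbourhood of $R_I$. For a top box, \eqref{lip} gives $\rho_I<\rho_*$ on the whole $3T$-neighbourhood of $R_I$.

Fix a constant $K>\rho_*$, to be chosen later independently of $\lambda$ and $D$. Define
$$
O_I=\{\rho_I\geq K\},\qquad \eta_I=1_{\{\rho_I>Ke^{2c}\}},\qquad R_I^*=\{z\in\Sigma_a^*:\ \rho_I\leq Ke^{4c}\}.
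$$
A point lies in three sets $\Sigma_a^*$, and each $a$ has $2L$ generations of boxes. Hence
\begin{equation}\label{overlap}
\sum_I1_{R_I^*}\leq CL .
\end{equation}
Note also that
\begin{equation}\label{cut}
Af=\eta_IAf\ \text{ outside }R_I^*,\qquad f\in L^2(R_I).
\end{equation}

\subsection{The escape operator}
Define $E_I:L^2(R_I)\to L^2(O_I)^D$ by
$$
E_If=\big(1_{O_I}\sT_k(M)Sf\big)_{0\leq k<D}.
$$
This operator is Hilbert--Schmidt, because $R_I$ has finite volume. It vanishes for top boxes. Let $\sigma_1\geq\sigma_2\geq\dots$ be its nonzero singular values, with corresponding orthonormal eigenfunctions $e_j$ of $E_I^*E_I$. Define, on $R_I$,
\begin{equation}\label{H}
H_I^2=\sum_j\min(1,D^4\sigma_j^2)\,|e_j|^2 .
\end{equation}
For $f\in L^2(X)$, let $f_I'$ be the orthogonal projection of $f1_{R_I}$ onto the span of those $e_j$ with $D^4\sigma_j^2\geq1$. Let $f_I''=f1_{R_I}-f_I'$. By Minkowski's inequality,
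\begin{equation}\label{split}
\|f_I'\|^2+D^4\|E_If_I''\|^2=\sum_j\min(1,D^4\sigma_j^2)|\langle f,e_j\rangle|^2\leq\Big(\int_{R_I}|f|H_I\Big)^2 .
\end{equation}

\begin{lemma}\label{lem:orth}
For any collection of boxes $I$ and functions $b_I\in L^2(R_I)$,
$$
\Big\|\sum_I\eta_IAb_I\Big\|^2\leq CD^4\sum_I\|E_Ib_I\|^2 .
$$
\end{lemma}

\begin{proof}
Let $u^I_k=\sT_k(M)Sb_I$ and $v^I_k=\eta_Iu^I_k$. Since $u_0^I$ and $u_1^I$ are supported in the $3$-neighbourhood of $R_I$, we have $v_0^I=v_1^I=0$. For $1\leq k<D$,
$$
(v^I_{k+1},v^I_k)=\cU(v^I_k,v^I_{k-1})+(\xi^I_k,0),\qquad \xi_k^I=2(\eta_IM-M\eta_I)u^I_k .
$$
The kernel of $\eta_IM-M\eta_I$ is supported where both variables satisfy $K\leq\rho_I\leq Ke^{4c}$. So $\xi_k^I$ is supported in $R_I^*$, and $\|\xi^I_k\|\leq2\|1_{O_I}u_k^I\|$. Sum the equations over $I$ and use the unitarity of $\cU$. With \eqref{overlap}, this gives for $k\leq D$
$$
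\Big\|\sum_Iv_k^I\Big\|^2\leq CD\sum_{1\leq j<D}\Big\|\sum_I\xi_j^I\Big\|^2\leq CDL\sum_I\|E_Ib_I\|^2 .
$$
Finally, $\eta_IAb_I=\sum_{k\leq D}c_kv_k^I$ with $|c_k|\leq2$, and $L\leq CD$.
\end{proof}

\subsection{The Calder\'on--Zygmund decomposition}

\begin{proposition}\label{prop:CZ}
Let $w$ be a weight with $\mu(R_I^*)<\infty$ for all $I$, and let $f\in L^2(X)$. Suppose that $v\geq0$ satisfies, almost everywhere on $\{f\neq0\}$,
\begin{equation}\label{v}
\begin{aligned}
\lambda^m\mu(R_I^*)&\leq v^2\ \text{ on }Z_I&&\text{for every box }I,\\
H_I^2\,\mu(R^*_{\hat I})&\leq v^2\ \text{ on }R_I&&\text{for every box $I$ that is not a top box}.
\end{aligned}
\end{equation}
Then, with $C$ independent of $w$ and $v$,
$$
\mu\{|Af|>\beta w\}\leq\frac C\beta\int|f|v,\qquad \int|Af|\,w\leq CT\int|f|v .
$$
\end{proposition}

\begin{proof}
The values of $Af$ on one slab depend only on the values of $f$ on three slabs. So we may assume that $f$ is supported in one slab $\Sigma_a$, and consider only boxes with this $a$. Call $I$ \emph{heavy} if
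$$
\int_{R_I}|f|v>\beta\mu(R_I^*),
$$
and select the heavy boxes that have no heavy ancestor. Their sets $R_I$ are disjoint. So the union $\Omega$ of their sets $R_I^*$ satisfies $\mu(\Omega)\leq\beta^{-1}\int|f|v$.

The part of $\Sigma_a$ outside the selected sets $R_I$ is a union of cells $Z_J$ with $J$ not heavy. Let $f_0$ be the restriction of $f$ to this part. For each such $J$, the first line of \eqref{v} gives
$$
\lambda^m\Big(\int_{Z_J}|f|\Big)^2\leq\frac1{\mu(R_J^*)}\Big(\int_{Z_J}|f|v\Big)^2\leq\beta\int_{Z_J}|f|v .
$$
By \eqref{S12} and the bounded overlap of the neighbourhoods of cells,
\begin{equation}\label{good}
\|Af_0\|^2\leq\|Sf_0\|^2\leq C\beta\int|f|v .
\end{equation}

If a selected box $I$ is a top box, then $H_I=0$. Otherwise $\hat I$ is not heavy, and the second line of \eqref{v} gives
\begin{equation}\label{bad}
\Big(\int_{R_I}|f|H_I\Big)^2\leq\frac1{\mu(R^*_{\hat I})}\Big(\int_{R_I}|f|v\Big)^2\leq\beta\int_{R_I}|f|v .
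\end{equation}
By \eqref{cut}, outside $\Omega$ the function $Af$ coincides with
$$
u=Af_0+A\sum_If_I'+\sum_I\eta_IAf_I'',
$$
where the sums run over the selected boxes. The $f_I'$ have disjoint supports, and $\|A\|\leq1$. So \eqref{split}, Lemma~\ref{lem:orth}, \eqref{good} and \eqref{bad} give $\|u\|^2\leq C\beta\int|f|v$. Since $\mu\{|u|>\beta w\}\leq\beta^{-2}\|u\|^2$, the first estimate follows.

For the second estimate we may assume that $f$ is supported in one cell $Z_{I_0}$. Let $I_0,I_1,\dots,I_r$, $r<2L$, be the chain of parents up to a top box. Then $Af$ is supported in $R^*_{I_r}$. This set is covered by $R_{I_0}^*$ and the sets $R^*_{I_{i+1}}\setminus R^*_{I_i}$. By \eqref{split} and Lemma~\ref{lem:orth}, $\|\eta_{I_i}Af\|\leq C\int|f|H_{I_i}$. Therefore, by \eqref{S12}, \eqref{cut} and Cauchy--Schwarz,
$$
\int|Af|\,w\leq C\mu(R_{I_0}^*)^{1/2}\lambda^{m/2}\int|f|+C\sum_{i<r}\mu(R^*_{I_{i+1}})^{1/2}\int|f|H_{I_i}\leq CL\int|f|v .
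$$
As $L\leq CT$, this completes the proof.
\end{proof}

\section{Conformally compact manifolds}\label{sec:cc}

In this section we prove Theorem~\ref{thm:cc}. Let $w=x^{n/2}$. This weight satisfies \eqref{A1}, since $\log x$ is Lipschitz. We show that an escaping wave is smooth in the tangential variables, which gives a pointwise bound on $H_I$. As in \cite{B1}, the smoothness comes from commutator estimates.

\subsection{Choice of boxes}
Given a point of $\partial X$, choose the embedding in the proof of Lemma~\ref{lem:examples} so that this point goes to $0$ and
$$
\iota(\partial X)\cap(-2,2)^N=(-2,2)^n\times\{0\}.
$$
This is achieved by straightening $\iota(\partial X)$ near the point with a diffeomorphism of $\RR^N$, and then dilating. Now $(x,y_1,\dots,y_n)$ are coordinates on $\{x<2,\ y\in(-2,2)^N\}$. Put $\ell_0=1/(4\rho_*)$ and
$$
X_\Phi=\{x\geq\ell_0\}\cup\{y\in(-1,1)^N\}.
$$
By compactness of $\partial X$, finitely many such sets $X_\Phi$ cover $X$.

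The set $\Phi(X)$ is bounded in the Euclidean sense. So we can choose $K>2\rho_*$ so large that $O_I$ is empty whenever $\ell\geq\ell_0$ and $R_I$ is nonempty. For these boxes $H_I=0$. Call $I$ \emph{small} if $\ell<\ell_0$ and $R_I$ meets $X_\Phi$. For a small box, $\{\rho_I\leq2\rho_*\}$ lies in the coordinate patch, and $R_I$ is the product of an interval in $x$ and a cube of side $\ell$ in $\RR^n$.

\subsection{Tangential regularity}

\begin{lemma}\label{lem:tang}
Let $I$ be a small box and $b\in L^2(O_I)$. For all $i\geq0$, all multi-indices $\alpha$, and $k<D$,
$$
\big\|(\lambda^{-1}x\partial_x)^i(\ell D^{-1}\partial_y)^\alpha S\sT_k(M)b\big\|_{L^2(R_I)}\leq C_{i,\alpha}\|b\|.
$$
\end{lemma}

\begin{proof}
Take a smooth function $\psi$, equal to $1$ on $[0,\rho_*]$ and supported in $[0,2\rho_*)$. For $1\leq j\leq n$, let $V_j=\psi(\rho_I)\,\ell\,\partial_{y_j}$. These vector fields are smooth on $\overline X$ and tangent to $\partial X$. They equal $\ell\partial_{y_j}$ near $R_I$ and vanish on $O_I$. Write $\ad^\alpha$ for an iterated commutator with them. It is a derivative at time zero of the conjugate of an operator by a composition of their flows.

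Translate and dilate the coordinates so that $I$ has unit size. The fields $x\partial_x$ and $x\partial_{y_j}$ keep their form. The coefficients of $V_j$ and of the rescaled metric $x^2g$ are then bounded in $C^\infty$, uniformly in $I$. The commutator of $V_j$ with $x\partial_x$ or $x\partial_{y_l}$ is a smooth multiple of $x\partial_{y_j}$. So $\ad^\alpha\Delta$ is a polynomial of degree two in $x\partial_x$ and $x\partial_y$, with uniformly smooth coefficients.

Let $H^r_\lambda$ be the Sobolev space with norm $\|(1+\Delta/\lambda^2)^{r/2}u\|$. By uniform elliptic regularity, $\ad^\alpha(\Delta/\lambda^2)$ is uniformly bounded from $H_\lambda^{r+2}$ to $H^r_\lambda$, for each integer $r\geq0$. In the same way, the conjugates of $\Delta$ by the flows depend smoothly on the flow times in these operator norms. This justifies the identity
$$
\ad_{V_j}R(\zeta)=-R(\zeta)\,\ad_{V_j}(\Delta/\lambda^2)\,R(\zeta),\qquad R(\zeta)=(\Delta/\lambda^2-\zeta)^{-1},
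$$
and its iterates. Consequently $\|\ad^\alpha R(\zeta)\|\leq C_\alpha(\langle\zeta\rangle/|\Im\zeta|)^{|\alpha|+1}$, and $\ad^\alpha R(-1)$ is uniformly bounded from $H^r_\lambda$ to $H_\lambda^{r+2}$.

Since $\varphi$ is even and Schwartz, $S=R(-1)^r\varphi_r(\Delta/\lambda^2)$ for a Schwartz function $\varphi_r$. Apply the Helffer--Sj\"ostrand formula to $\varphi_r$. We find that
\begin{equation}\label{adS}
\ad^\alpha S:L^2\to H^{2r}_\lambda\quad\text{is bounded, uniformly in $\lambda$ and $I$, for all }\alpha,r .
\end{equation}
In particular $\ad^\alpha\cU$ is uniformly bounded. As $\cU$ is unitary, the Leibniz rule gives $\|\ad^\alpha(\cU^k)\|\leq C_\alpha D^{|\alpha|}$. By \eqref{U}, the same bound holds for $\ad^\alpha\sT_k(M)$.

The flows of the $V_j$ fix $b$. Hence $V^\alpha S\sT_k(M)b=\ad^\alpha(S\sT_k(M))\,b$. By \eqref{adS} and the Leibniz rule, this function has $H_\lambda^{2r}$ norm at most $C_{r,\alpha}D^{|\alpha|}\|b\|$ for every $r$. The lemma follows.
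\end{proof}

\begin{lemma}\label{lem:Hpoint}
For every $\epsilon>0$ and every small box, $H_I^2\leq C_\epsilon D^{\epsilon}\lambda D^n(x/\ell)^n$ on $R_I$.
\end{lemma}

\begin{proof}
By duality, $H_I(z)$ is the supremum of $|u(z)|$ over the finite sums
$$
u=\sum_ja_j\min(1,D^2\sigma_j)\,e_j,\qquad\sum|a_j|^2\leq1 .
$$
Such a function has $\|u\|_{L^2(R_I)}\leq1$. Also $u=E_I^*b$ for some $b=(b_k)\in L^2(O_I)^D$ with $\|b\|\leq D^2$. That is, $u=\sum_kS\sT_k(M)b_k$ on $R_I$.

Use the coordinates $t=\lambda\log_2x$ and $Y=Dy/\ell$. By Lemma~\ref{lem:tang}, every derivative of $u$ in $(t,Y)$ has $L^2(R_I)$ norm $O(D^3)$. In these coordinates $R_I$ is tiled by unit cubes. On each of them, $x$ varies by a factor at most $2$ and $dg\simeq\lambda^{-1}(\ell/Dx)^n\,dt\,dY$. On a unit cube we have the Gagliardo--Nirenberg inequality
$$
\|u\|_\infty\leq C_r\|u\|_{L^2}^{1-m/2r}\|u\|_{H^r}^{m/2r},\qquad r>m/2 .
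$$
It gives $|u|^2\leq C_rD^{3m/r}\lambda(Dx/\ell)^n$. Take $r\geq3m/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
On the collar, $d\mu\simeq x^{-1}dx\,dy$. So $\mu(R_I^*)\leq CT\ell^n$ for every box. (The set $R_I^*$ can leave the collar only if $\ell$ is bounded below.) On $Z_I$ we have $x\simeq\ell$, so $\lambda^m\mu(R_I^*)\leq CD^mw^2$ there. On $R_I\cap X_\Phi$, either $H_I=0$, or $I$ is small and Lemma~\ref{lem:Hpoint} gives
$$
H_I^2\mu(R_{\hat I}^*)\leq C_\epsilon D^\epsilon\lambda TD^nx^n=C_\epsilon D^{m+\epsilon}w^2 .
$$
Thus \eqref{v} holds on $X_\Phi$ with $v=C_\epsilon D^{(m+\epsilon)/2}w$.

Split $Sf$ into finitely many pieces, each supported in one set $X_\Phi$, and apply Proposition~\ref{prop:CZ} to each. Since $S$ is uniformly bounded on $\cL^1$, we obtain \eqref{adm} with $\nu=m+\epsilon$. The conditions on $s$ are strict and $\epsilon$ is arbitrary, so Proposition~\ref{prop:reduce} proves the theorem.
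\end{proof}

\section{Gromov hyperbolic manifolds}\label{sec:gromov}

We return to the general setting of Section~\ref{sec:far}. Increasing $Q$ slightly, we may assume that $Q>1$. There is now no pointwise bound on $H_I$. We bound its integral, which is essentially the number of escaping waves, and then fit the weight to the functions $H_I$.

\subsection{A counting lemma}
The following lemma adapts the volume element argument used to bound the dimension of attractors \cite{CFT}. We write $\|\cdot\|_{\tr}$ for the trace norm.

\begin{lemma}\label{lem:det}
Let $B$ be a bounded operator on a Hilbert space, with $B^*B\leq1+c_0/D+Y$, where $c_0\geq0$ and $Y$ is self-adjoint and of trace class. Then every subspace of finite dimension $j\geq\max(1,D\|Y\|_{\tr})$ contains a unit vector $u$ with
$$
\sum_{0\leq k<D}\|B^ku\|^2\leq e^{c_0+2}D .
$$
\end{lemma}

\begin{proof}
Let $B_k$ be the restriction of $B^k$ to the subspace. On the subspace, put
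$$
\Gamma_k=B_k^*B_k+D^{-1}\sum_{0\leq i<k}B_i^*B_i .
$$
These matrices are positive definite, $\Gamma_0=1$, and
$$
\Gamma_{k+1}-\Gamma_k=B_k^*(B^*B-1+D^{-1})B_k\leq B_k^*\big((c_0+1)D^{-1}+Y\big)B_k .
$$
Since $B_k^*B_k\leq\Gamma_k$, the operator $B_k\Gamma_k^{-1}B_k^*$ is a positive contraction of rank at most $j$. By concavity of $\log\det$,
$$
\log\det\Gamma_{k+1}-\log\det\Gamma_k\leq\tr\,\Gamma_k^{-1}(\Gamma_{k+1}-\Gamma_k)\leq(c_0+1)j/D+\|Y\|_{\tr}.
$$
So $\log\det\Gamma_D\leq(c_0+2)j$. The least eigenvalue of $\Gamma_D$ is therefore at most $e^{c_0+2}$.
\end{proof}

\subsection{The number of escaping waves}

\begin{proposition}\label{prop:count}
For every $\epsilon>0$ there is a choice of $K$ such that, for all $\lambda\leq D$ and all boxes,
$$
\int_{R_I}H_I^2\leq C_\epsilon D^\epsilon\lambda^mT^Q .
$$
\end{proposition}

\begin{proof}
Write $K=\rho_*e^\kappa$, and let $\tau\geq1$ be a parameter. Until the last step, constants are independent of $\kappa$ and $\tau$.

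\textbf{Step 1: a separating function.} Put $\chi=\min(\kappa,\log^+(\rho_I/\rho_*))$. Then $\chi=0$ on the $3$-neighbourhood of $R_I$, and $\chi=\kappa$ on $O_I$. Let
$$
\theta=\frac{x}{\ell\rho_I}\,1_{\{\rho_*e^{-c}\leq\rho_I\leq Ke^c\}}\leq1 .
$$
By the formula for the gradient of $\log\rho_I$ and by \eqref{lip},
\begin{equation}\label{chi}
|\chi(z')-\chi(z)|\leq C\theta(z)\,d(z,z')\qquad\text{if }d(z,z')\leq1 .
\end{equation}
Divide the range of $\rho_I$ into $C(1+\kappa)$ dyadic intervals and apply \eqref{HQ} to each. This gives $\vol\{\theta\geq\delta\}\leq C(1+\kappa)\delta^{-Q}$. As $Q>1$,
\begin{equation}\label{theta}
\int_{\{\theta>\delta\}}\theta\leq C(1+\kappa)\delta^{1-Q},\qquad0<\delta\leq1 .
\end{equation}

\textbf{Step 2: conjugation.} Let $M_\tau=e^{\tau\chi}Me^{-\tau\chi}$. Its difference from $M$ is $\int Y_z\,dg(z)$, where $Y_z$ has kernel
$$
Y_z(z_1,z_2)=\tfrac12S(z_1,z)S(z,z_2)\big(e^{\tau(\chi(z_1)-\chi(z_2))}-1\big).
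$$
The operator $Y_z$ has rank at most two. Its kernel is supported in $B(z,1/\lambda)^2$, and by \eqref{Sbounds} and \eqref{chi} it is bounded by $e^{C\tau}\lambda^{2m-1}\theta(z)$. Hence $\|Y_z\|_{\tr}\leq e^{C\tau}\lambda^{m-1}\theta(z)$.

Let $Y'$ and $Y''$ be the integrals of $Y_z$ over $\{\theta>\delta\}$ and $\{\theta\leq\delta\}$. The kernel of $Y''$ is supported in $\{d\leq2/\lambda\}$ and bounded by $e^{C\tau}\lambda^{m-1}\delta$. By Schur's test, $\|Y''\|\leq e^{C_1\tau}\delta/\lambda$. Taking $\delta=1$ shows that $\|M_\tau\|\leq e^{C\tau}$. Taking instead $\delta=e^{-C_1\tau}/T$, and using \eqref{theta}, we get
$$
M_\tau=M+Y'+Y'',\qquad\|Y''\|\leq1/D,\qquad\|Y'\|_{\tr}\leq e^{C\tau}(1+\kappa)\lambda^{m-1}T^{Q-1}.
$$

\textbf{Step 3: singular values.} On $\mathcal H$, let $B=e^{\tau\chi}\cU e^{-\tau\chi}$. Then
$$
B(u,u')=\cU(u,u')+(2Y''u,0)+(2Y'u,0).
$$
The sum of the first two terms has operator norm at most $1+C/D$. It follows that $B^*B\leq1+c_0/D+Y$, where $c_0$ is an absolute constant, $Y$ is self-adjoint, and
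$$
D\|Y\|_{\tr}\leq e^{C_2\tau}j_0,\qquad j_0=(1+\kappa)\lambda^mT^Q .
$$
For $f\in L^2(R_I)$, the vector $u=(MSf,Sf)$ is supported where $\chi=0$. By \eqref{U}, the second component of $B^ku$ is $e^{\tau\chi}\sT_k(M)Sf$. So
$$
e^{2\tau\kappa}\|E_If\|^2\leq2\sum_{k<D}\|B^ku\|_{\mathcal H}^2,\qquad\|u\|_{\mathcal H}\leq C\|f\| .
$$
Consider a subspace of $L^2(R_I)$ of dimension $j\geq e^{C_2\tau}j_0$. If $f\mapsto u$ is not injective on it, then it contains a nonzero $f$ with $E_If=0$. Otherwise, Lemma~\ref{lem:det} gives a nonzero $f$ in it with $\|E_If\|^2\leq CDe^{-2\tau\kappa}\|f\|^2$. By the max-min principle, $\sigma_j^2\leq CDe^{-2\tau\kappa}$. For $j\geq e^{C_2}j_0$ we may take $\tau=C_2^{-1}\log(j/j_0)$, and so
$$
\sigma_j^2\leq CD\,(j/j_0)^{-2\kappa/C_2},\qquad j\geq e^{C_2}j_0 .
$$

\textbf{Step 4: choice of $K$.} Choose $\kappa$ so that $r=2\kappa/C_2\geq\max(2,5/\epsilon)$. By \eqref{H},
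$$
\int_{R_I}H_I^2\leq e^{C_2}j_0+\sum_{j\geq1}\min\big(1,CD^5(j/j_0)^{-r}\big)\leq C_\epsilon D^{5/r}j_0 .
$$
This is the required bound.
\end{proof}

\subsection{Construction of the weight}
We use the iteration of Rubio de Francia \cite{RF}. Both left hand sides in \eqref{v} are linear in $\mu$, so the iteration can be carried out on $w^2$, in $L^1(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\nu_0=\max(m,Q+1)$, and fix $0<\epsilon<1$ with $\nu_0+3\epsilon\leq\nu$. Choose $K$ as in Proposition~\ref{prop:count}. For $\lambda\leq D$ and $W\in L^1(X)$, define
$$
\cG_{\lambda,D}W=\sum_I\lambda^m1_{Z_I}\int_{R_I^*}W+\sum_{I\text{ not top}}1_{R_I}H_I^2\int_{R^*_{\hat I}}W .
$$
This is a positive linear operator. Each box has at most $2^N$ children, and $\vol Z_I\leq C$. So Proposition~\ref{prop:count} and \eqref{overlap} give
\begin{equation}\label{Gnorm}
\|\cG_{\lambda,D}\|_{L^1\to L^1}\leq CD^\epsilon\lambda^mT^{Q+1}\leq CD^{\nu_0+\epsilon}.
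\end{equation}

Let $J$ be the integral operator with kernel $k(d(z,z'))$, where $k(r)=r^{\epsilon-m}e^{-br}$. We take $b$ so large that $J$ is bounded on $L^1$. For $r\leq20$, the mean of $k(d(\cdot,z'))$ over $B(z,r)$ is at most $Ck(d(z,z'))$. If $d(z,z')\geq2r$, this holds because the values of $k$ involved are comparable. If $d(z,z')<2r$, it holds because the mean is at most $Cr^{\epsilon-m}$. Consequently, if $0\leq W_1\in L^1$ is nonzero, then $w^2=JW_1$ satisfies \eqref{A1}. We also have
\begin{equation}\label{J}
\lambda^m\int_{B(z,1/\lambda)}W\leq C\lambda^\epsilon JW(z),\qquad W\geq0 .
\end{equation}

By \eqref{Gnorm}, the positive operator
$$
\cG=\sum_D\sum_{\lambda\leq D}D^{-\nu_0-2\epsilon}J\cG_{\lambda,D}
$$
is bounded on $L^1$. Let $\|\cG\|$ be its norm there. Take any nonzero $0\leq W_0\in L^1$, and define
$$
w^2=\sum_{i\geq0}(2\|\cG\|)^{-i}\cG^iJW_0 .
$$
Then $w^2\in L^1$, and $w^2=JW_1$ for some nonzero $0\leq W_1\in L^1$. So $w$ is a weight satisfying \eqref{A1}. Moreover $\cG(w^2)\leq2\|\cG\|w^2$.

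Fix $\lambda\leq D$ and put $v^2=\cG_{\lambda,D}(w^2)$. Then $v$ satisfies \eqref{v}, and $J(v^2)\leq CD^{\nu_0+2\epsilon}w^2$. By \eqref{Sbounds}, Cauchy--Schwarz and \eqref{J},
$$
\int|Sf|\,v\leq C\int|f(z)|\Big(\lambda^m\int_{B(z,1/\lambda)}v^2\Big)^{1/2}dg(z)\leq CD^{(\nu_0+3\epsilon)/2}\int|f|\,w .
$$
Proposition~\ref{prop:CZ}, applied to $Sf$, now gives \eqref{adm}. So $w$ is $\nu$-admissible, and Proposition~\ref{prop:reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gromov}]
Combine Lemma~\ref{lem:examples} with Theorem~\ref{thm:general}. The statement about the absolute value of the kernel is contained in Proposition~\ref{prop:reduce}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) This is the transplantation argument of \cite{KST}, carried out at a density point. Choose $w_0>0$ so that $\Omega=\{w_0<w<2w_0\}$ has positive measure. Take normal coordinates $\xi$ at a density point of $\Omega$. For $F\in C_c^\infty$ we have
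$$
h^mF(h^2\Delta)(h\xi,h\xi')\longrightarrow F(\Delta_{\RR^m})(\xi,\xi')\qquad(h\to0),
$$
locally uniformly. For $F(t)=e^{-kt}$, $k\geq1$, this is the short time asymptotics of the heat kernel. The general case follows by uniform approximation of $e^tF(t)$ by polynomials in $e^{-t}$, because the kernel of $e^{-h^2\Delta}G(h^2\Delta)$ is bounded by $Ch^{-m}\sup|G|$.

Test the assumed bound on $1_\Omega f_1(\cdot/h)$ and $1_\Omega f_2(\cdot/h)$, with $f_1,f_2\in C_c(\RR^m)$, and let $h\to0$. On $\Omega$ the weight is comparable to a constant, and the rescaled sets $\Omega$ fill out $\RR^m$. For $F$ supported in $(1,4)$, we get
$$
\|F(\Delta_{\RR^m})\|_{L^p\to L^p}\leq C\limsup_{h\to0}\|F(h^2\,\cdot)\|_s\leq C\|F\|_{C^s}.
$$
Take $F(t)=\psi(t)e^{iRt}$ with $0\neq\psi\in C_c^\infty(1,4)$. The right side is $O(R^s)$. By stationary phase, the convolution kernel has size $R^{-m/2}$ on a set of measure comparable to $R^m$. It is the image of a fixed Schwartz function. So the left side is at least a constant times $R^{m(1/p-1/2)}$ if $p\leq2$, and duality treats $p>2$. Letting $R\to\infty$ proves (i).

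(ii) Define $\zeta$ by $p\Re\zeta=n-a(2-p)$ and $\Im\zeta=1$. Then
$$
\Im\big(\zeta(n-\zeta)\big)=(2-p)(2a-n)/p .
$$
If $a\neq n/2$, then $F(t)=(t-\zeta(n-\zeta))^{-1}$ has $\|F\|_s<\infty$. So $\|f\|_{\cL^p}\leq C\|(\Delta-\zeta(n-\zeta))f\|_{\cL^p}$ for $f\in C_c^\infty(X)$.

Take $f=x^\zeta\psi(-R^{-1}\log x)$, with $\psi$ as above. On functions of $x$ near the boundary, $\Delta=-(x\partial_x)^2+(n+O(x))\,x\partial_x$. Hence the left side is comparable to $R^{1/p}$, while the right side is $O(R^{1/p-1})$. This is a contradiction for large $R$.
\end{proof}

\begin{remark}\label{rem:boidol}
Bounded geometry alone does not guarantee that a weight satisfying (c) exists. Let $X$ be the simply connected group with Lie algebra $[e_0,e_1]=e_1$, $[e_0,e_2]=-e_2$, $[e_1,e_2]=e_3$, with an invariant metric. It is unimodular and amenable, so a nonnegative convolution kernel is bounded on $L^2$ only if it is integrable. By Schur's test, (c) would therefore make $F(\Delta)$ bounded on $L^1(X)$ for every $F\in C_c^\infty$.

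But the coadjoint orbit of $e_3^*$ satisfies Boidol's condition, and its restriction to the nilradical is closed. By \cite[Theorem 1]{HLM}, all such $L^1$ multipliers then extend holomorphically to a fixed neighbourhood of some point of the spectrum. This is impossible.
\end{remark}

\end{document}
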